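\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ord}{ord}
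\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[Classification of orbifolds]{Birational classification of orbifolds by modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Burnside invariant of Kresch and Tschinkel to a complete
birational invariant for a class of rational orbifold surfaces, which contains
all simply connected toric orbifold surfaces with isolated stacky points.
The birational types correspond bijectively to the elements of groups built
from the homology of modular curves. In every dimension, we classify
connected sums of isolated quotient points of prime order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $\cX$ be an \emph{orbifold} over $\C$. In this paper that means a smooth
irreducible Deligne--Mumford stack with trivial generic stabilizer and
projective coarse moduli space. Its \emph{stacky locus} is the set of points
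with nontrivial stabilizer. Two orbifolds are \emph{birational} if a third
one admits representable birational projective morphisms to both.

Kresch and Tschinkel \cite{KT} attached to $\cX$ a class in a Burnside group,
adapting the equivariant symbols of \cite{KPT}. For surfaces with stabilizers
of prime order $p$, the isolated stacky points give an invariant
$$
\kappa(\cX)\in \cK_p:=\overline{\mathcal B}{}_2^{[p]}/(\mathcal C\cap\overline{\mathcal B}{}_2^{[p]}),
$$
which vanishes on root stacks over smooth surfaces. They computed $\cK_p$
with Manin's modular symbols \cite{Manin}: its rank is the genus $g(p)$ of
the modular curve $X_0(p)$. The formalism is developed further in \cite{KTstacks}.
Invariants of toric orbifold surfaces were studied by Levchenko \cite{Lev}.
Schmitt \cite{Schmitt} classified toric orbifolds up to
\emph{torus-equivariant} birational maps, and Feusi and Molcho \cite{FM}
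extended this to compactifications of certain semiabelian schemes.

Symbols have served to prove that orbifolds are not birational. Here we show
that suitably refined symbols also prove that orbifolds \emph{are}
birational, and so give a classification under arbitrary birational maps.

Recall that a smooth projective surface is rational if and only if it contains
a smooth rational curve of positive self-intersection. We call an orbifold
surface \emph{strongly rational} if it is birational to one that contains such
a curve disjoint from the stacky locus. We call it \emph{admissible} if its
stabilizers are cyclic and every curve in its stacky locus is isomorphic to
$[\bP^1/\mu_m]$, for some $m$ and some action. Surfaces with isolated cyclic
stacky points are admissible, and so are their blow-ups. Let $I(\cX)$ be the
set of orders of nontrivial elements of stabilizers. This is a birational
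invariant.

\begin{theo}
\label{thm.main}
Let $I$ be a finite set of integers greater than $1$, closed under passage to
divisors greater than $1$. The invariant $\beta$ of Section \ref{sec.symbols}
gives a bijection
$$
\left\{\begin{array}{c}\text{birational types of admissible strongly rational}\\
\text{orbifold surfaces $\cX$ with $I(\cX)=I$}\end{array}\right\}
\longrightarrow \cH_I
$$
to an explicitly presented, finitely generated abelian group of rank
$$
\sum_{m\in I}\big(g(m)+1\big),
$$
where $g(m)$ is the genus of $X_0(m)$.
\end{theo}

\begin{theo}
\label{thm.toric}
An admissible orbifold surface is strongly rational if and only if it is
birational to a simply connected admissible toric orbifold.
\end{theo}

In particular, $(I,\beta)$ classifies the canonical stacks of all projective
toric surfaces with simply connected smooth locus. For stabilizers of prime
order, only one number has to be added to $\kappa$, namely the Todd genus
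$$
\Td(\cX)=\int_{\cX}\mathrm{td}(T_{\cX})\in\Q.
$$

\begin{coro}
\label{cor.prime}
Let $p\ge5$ be prime. There is an exact sequence
$$
0\to\Z\to\cH_{\{p\}}\stackrel{\kappa}\longrightarrow\cK_p\to0.
$$
For admissible strongly rational surfaces $\cX$ with $I(\cX)=\{p\}$:
\begin{itemize}
\item the pair $(\kappa(\cX),\Td(\cX))$ is a complete birational invariant;
\item $\cX$ is birational to a root stack over a smooth surface if and only
if $\kappa(\cX)=0$.
\end{itemize}
\end{coro}

Now let $n\ge2$ and let $p$ be any prime. Let $R$ be the graded commutative
ring with generators $t$ and $u_a$ ($a\in\F_p^\times$) of degree $1$ and
relations
\begin{equation}
\label{eqn.R}
u_a+u_{-a}=t,\qquad u_au_b=u_au_{b-a}+u_bu_{a-b}\quad(a\ne b).
\end{equation}
Let $\cR_n$ be the coinvariants of $R_n$ under $\F_p^\times$, which acts by
scaling the indices. If the stacky points of an $n$-dimensional orbifold $\cX$
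are isolated and of order $p$, we put
$$
\beta(\cX)=\sum u_{a_1}\cdots u_{a_n}\in\cR_n,
$$
with one term for each point of type $\frac1p(a_1,\dots,a_n)$.
Every finite collection $\mathbf s$ of such types occurs on an orbifold
$\bP^n(\mathbf s)$, obtained by toric modifications of $\bP^n$ at distinct
points and well defined up to birational equivalence (Section \ref{sec.higher}).

\begin{theo}
\label{thm.higher}
In this setting:
\begin{enumerate}
\item $\beta(\cX)$ is a birational invariant.
\item For nonempty $\mathbf s$ and $\mathbf s'$, the orbifolds
$\bP^n(\mathbf s)$ and $\bP^n(\mathbf s')$ are birational if and only if they
have the same class in $\cR_n$.
\item For $n$ sufficiently large in terms of $p$ we have $\cR_n\cong\Z$, and
these orbifolds are birational if and only if they have the same Todd genus.
\end{enumerate}
\end{theo}

Thus every birational invariant that depends only on the types of the stacky
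points (assumed to exist) is a function of $\beta$. We do not classify toric
orbifolds that are not simply connected, or general toric orbifolds of
dimension at least $3$.

Section \ref{sec.sums} defines a connected sum of birational types.
Section \ref{sec.symbols} introduces $\cH_I$ and $\beta$. The key point
there is that the relations, used without subtraction, already define a group;
the argument is modeled on that of Cuntz for purely infinite algebras
\cite{Cuntz}. In Section \ref{sec.complete} we realize the relations by Cremona
transformations and prove completeness. Toric surfaces are treated in
Section \ref{sec.toric}, modular curves in Section \ref{sec.modular}, and higher
dimensions in Section \ref{sec.higher}.

\section{Connected sums}
\label{sec.sums}
Fix an algebraically closed field $F$ of infinite transcendence degree over
$\C$. An \emph{arc} of a function field $K$ is a $\C$-embedding
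$K\to F((\epsilon))$. It defines a valuation $\ord$, and a center on every
projective model. If $K$ is the function field of an orbifold $\cX$, we call
the arc \emph{twisted} when $\Spec F((\epsilon))\to\cX$ does not extend to
$\Spec F[[\epsilon]]$. In a chart $[V/G]$ at the center, this means that
$V\to V/G$ induces a nontrivial $G$-torsor over $F((\epsilon))$. We write
$\cT(\cX)$ for the set of twisted arcs.

Twisted arcs have their centers in the stacky locus. Conversely, an element
$g$ of order $r>1$ of a stabilizer gives a twisted arc centered at that point:
take a $g$-equivariant map $\Spec F[[\epsilon^{1/r}]]\to V$ with generic
coefficients.

\begin{lemm}
\label{lem.arcs}
Orbifolds $\cX$ and $\cX'$ are birational if and only if some isomorphism of
their function fields carries $\cT(\cX)$ to $\cT(\cX')$.
\end{lemm}

\begin{proof}
Necessity is the valuative criterion for representable proper morphisms.
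For sufficiency we use purity, as in \cite[Lemma 2.4.1]{AV}. After blow-ups,
$\cX$ maps to the coarse space of $\cX'$. Let $U$ be a variety, \'etale over
$\cX$, that maps to $V/G$ for a chart $[V/G]$ of $\cX'$. We get a $G$-torsor
over a dense open subset of $U$. Each prime divisor of $U$ defines an arc that
is not twisted for $\cX$, hence not for $\cX'$, so the torsor is unramified
along it. By purity the torsor extends over $U$, and it maps to $V$ by
normality. These unique extensions glue to a morphism $\cX\to\cX'$. If it
killed an element $g\ne1$ of a stabilizer, the arc attached to $g$ would be
twisted for $\cX$ but not for $\cX'$. So the morphism is representable. It is
proper, hence projective \cite[\S4]{KT}.
\end{proof}

An arc of a torus with cocharacter lattice $N$ has a valuation in $N$.
For $B\subset N$, let $\cT_B$ be the set of arcs with valuation in $B$.
A toric orbifold has a complete fan, with a sublattice $\Lambda_\sigma\subset N$
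for each maximal cone $\sigma$, spanned by the marked vectors of $\sigma$.
The stabilizer of the corresponding point is $N/\Lambda_\sigma$, the
fundamental group is $N/\sum\Lambda_\sigma$, and the twisted arcs are $\cT_B$ for
$$
B=\bigcup_\sigma\,(\sigma\cap N)\smallsetminus\Lambda_\sigma.
$$
Any system of finite-index sublattices that agree on common faces arises in
this way, after subdivision \cite{Schmitt}. A ray is \emph{stacky} if its
primitive vector lies in $B$.

A set of arcs centered at $q\in\A^n$ is \emph{determined} if there is $c\ge2$
such that membership of an arc depends only on its coordinates modulo
$\epsilon^{cd}$, where $d=\ord(\mathfrak m_q)$. We \emph{transport} such a set
by applying a birational self-map of $\A^n$ that is a local isomorphism at $q$.
The result is determined, and depends only on a finite jet of the map.

Let $\Sigma_n$ be the set of isomorphism classes of pairs
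(field, set of arcs) that can be presented as $\C(\A^n)$ with a finite union
of determined sets at distinct points. To add two classes, transport the sets
of one of them to new points and take the union.

\begin{lemm}
\label{lem.sum}
For $n\ge2$ this makes $\Sigma_n$ a commutative monoid.
\end{lemm}

\begin{proof}
We first check that birational maps act transitively on $k$-tuples of $c$-jets
of coordinate systems at distinct points (compare \cite{AFKKZ}).
Automorphisms of $\A^n$ are $k$-transitive on points. So we may fix points
$q_1=0,q_2,\dots,q_k$ on which each coordinate takes distinct values.
By Hermite interpolation, a map
$$
x_i\mapsto a(x_j)x_i+b(x_j),\qquad i\ne j,
$$
can be given any $c$-jet of this shape at $q_1$, and the identity $c$-jet at
the other points. At $q_1$ these maps generate $GL_n$. In degree $d\ge2$ they
give all multiples of $x_2^d\partial_1$ and $x_1x_2^{d-1}\partial_1$, which
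generate the $GL_n$-module of vector fields of degree $d$. Transitivity follows
by induction on $d$.

Hence the class of a union of transports of given determined sets does not
depend on the transports. If $\varphi$ is an isomorphism between two
presentations of the first summand, we transport the second summand to general
points, where $\varphi$ is a local isomorphism. Then $\varphi$ identifies the
two sums.
\end{proof}

We write $[\cX]$ for the class of $\cT(\cX)$, when it lies in $\Sigma_n$.

\begin{lemm}
\label{lem.points}
An orbifold surface $\cX$ is strongly rational if and only if there is a
birational map $\cX\dashrightarrow\A^2$ under which the twisted arcs are
centered at finitely many points $q_i$. In this case the twisted arcs centered
at $q_i$ form a determined set, equal to $\cT(\cX_i)$ for an orbifold $\cX_i$,
and $[\cX]=\sum[\cX_i]$. If $\cX$ is admissible, so are the $\cX_i$.
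\end{lemm}

\begin{proof}
Given the curve in the definition, blow up points on it until its
self-intersection is $1$. On a resolution of the coarse space it then defines a
birational morphism to $\bP^2$, contracting everything disjoint from it.
Conversely, given the map, blow up $\cX$ to get a morphism to $\bP^2$. The
stacky locus lies over the $q_i$, so a general line avoids it.
We obtain $\cX_i$ by replacing $\cX$, outside the fiber over $q_i$, by a
resolution of its coarse space.

Let $Y\to\A^2$ be a sequence of $k\ge1$ blow-ups of points over $q_i$ that
dominates the coarse space near $q_i$. The torsors given by the charts of $\cX$
ramify only along exceptional curves. By Abhyankar's lemma, their monodromy at
a point of $Y$ is a homomorphism from $\Z$ or $\Z^2$ to a stabilizer. An arc is
twisted exactly when its vector of contact orders with the exceptional curves
is outside the kernel. These contact orders are at most
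$d=\ord(\mathfrak m_{q_i})$, and each blow-up lowers the order to which two
arcs agree by at most $d$. So the set is determined, with $c=k+2$.
\end{proof}

We call a sequence of blow-ups $Y$ over $q_i$ \emph{adapted} if twistedness of
an arc centered at $q_i$ depends only on its contact orders with the
exceptional curves.

\section{Symbols for orbifold surfaces}
\label{sec.symbols}
We use repeatedly that the primitive vectors of $\Z^2$ in a given primitive
residue class modulo $M$ have dense directions.

\begin{defi}
A \emph{sector} of \emph{level} $m>1$ is a triple $(N,\Lambda,\sigma)$, where
$N\cong\Z^2$, $\Lambda$ is a sublattice with $N/\Lambda\cong\Z/m\Z$, and
$\sigma$ is a strongly convex two-dimensional cone, spanned by primitive
vectors of $N$ that lie in $\Lambda$. The \emph{order} of a primitive vector is
its order in $N/\Lambda$.
\end{defi}

For every $r\mid m$, the vectors of order $r$ have dense directions. An isolated
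point of type $\frac1m(a,b)$ gives the sector with $\Lambda=\Z^2$,
$N=\Lambda+\Z\frac1m(a,b)$, and $\sigma$ the positive quadrant. We write $A_r$
for the sector of $\frac1r(1,-1)$.

\begin{defi}
\label{def.H}
Let $\cM_I$ be the commutative monoid generated by isomorphism classes of
sectors with level in $I$, with the following relations. Let
$\sigma=\cone(u,u')$, oriented so that $\det(u,u')>0$, and let $v$ be a
primitive interior vector of order $r$.
\begin{itemize}
\item[(A)] If $r=1$, then $\sigma=\cone(u,v)+\cone(v,u')$.
\item[(B)] If $r>1$, then $\sigma=\cone(u,Tu')+A_r$, where
$T(x)=x+r\det(v,x)v$.
\end{itemize}
The group $\cH_I$ is the abelian group with the same presentation.
\end{defi}

Let $\cM_I^\circ\subset\cM_I$ consist of the sums of sectors in which every
maximal element of $I$, for divisibility, occurs as a level.

\begin{prop}
\label{prop.group}
The map $\cM_I^\circ\to\cH_I$ is bijective.
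\end{prop}

\begin{proof}
Let $\sigma$, $\sigma'$ be sectors of the same level, which we place in the
same $(N,\Lambda)$. Take a primitive $v\in\Lambda$ interior to $\sigma$. The
transvections along $v$ preserve $\Lambda$. If $\pm v\notin\sigma'$, a suitable
one moves $\sigma'$ arbitrarily close to $v$. Otherwise, we first move
$\sigma'$ close to another vector in the same way. So $\sigma'$ embeds in the
interior of $\sigma$. By (A), $\sigma$ is the sum of $\sigma'$ and two more
sectors of the same level.

By (B), a sector of level $m$ is also the sum of $A_r$ and a sector of level
$m$, for any divisor $r>1$ of $m$. It follows that $x=y+z$ has a solution
$z\in\cM_I^\circ$ for all $x,y\in\cM_I^\circ$. So the commutative semigroup
$\cM_I^\circ$ is a group, with some identity element $e$. The retraction
$\cM_I\to\cM_I^\circ$, $x\mapsto x+e$, is then the group completion.
\end{proof}

Let $\cX$ be an admissible surface. Its stacky curves are smooth. If two of
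them meet, the stabilizer at the intersection is larger than the generic
stabilizer of either. The intersection is therefore one of the two
$\mu_m$-fixed points of each curve $[\bP^1/\mu_m]$, and $m$ is the same for
both. So a connected component of the stacky locus is a point, a chain, or a
cycle. Toric blow-ups at a node eventually produce a nonstacky curve, so we may
assume there are no cycles.

Consider a chain $C_1,\dots,C_l$, with $\mu_m$-fixed points
$P_{i-1},P_i\in C_i$. (If the action on $C_i$ is trivial, then $l=1$ and we take
any two points.) Let $-e_i/m$ be the degree of the normal bundle of $C_i$, and
let $a$, $b$ be the tangent and normal weights of $C_1$ at $P_0$. Put
$$
\Lambda=\Z b_0\oplus\Z b_1,\qquad N=\Lambda+\Z\tfrac1m(ab_0+bb_1),\qquad
b_{i-1}+b_{i+1}=e_ib_i.
$$
The tangent and normal weights of $C_1$ at $P_1$ are $-a$ and $b+e_1a$.
Inductively, the type of $P_i$ is that of $\cone(b_i,b_{i+1})$. In particular,
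reversing the chain gives isomorphic data. No further stacky curve passes
through $P_0$ or $P_l$, so $b_0$ and $b_{l+1}$ are primitive in $N$.

We call $\cX$ \emph{small} if there are no cycles and, for each chain, the
vectors $b_0,\dots,b_{l+1}$ turn through an angle less than $\pi$. Each chain
then gives a sector $\cone(b_0,b_{l+1})$. Smallness holds once all $e_i\ge2$,
which we can achieve by blowing up general points of the curves. For small
$\cX$ we define
$$
\beta(\cX)\in\cH_{I(\cX)}
$$
as the sum of the sectors of the components of the stacky locus. In general we
use a small blow-up.

\begin{prop}
\label{prop.invariance}
The class $\beta(\cX)$ is well defined and is a birational invariant of
admissible surfaces.
\end{prop}

\begin{proof}
A representable birational projective morphism of orbifold surfaces is a
composite of blow-ups of points, as one sees on \'etale charts. So it suffices
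to blow up a stacky point of a small surface.

Blowing up an isolated point, or some $P_i$, inserts the vector $b_i+b_{i+1}$.
If the new ray is stacky, the sector is unchanged. Otherwise it splits as in (A).

Any other stacky point lies on one curve $C_i$ and has the generic stabilizer
$\mu_r$ of that curve, so $b_i=rv$ with $v$ primitive. The exceptional curve is
not stacky, and it carries a new isolated point $\frac1r(1,-1)$. The weights at
the $P_j$ do not change, while $e_i$ increases by $m/r$. This replaces $b_j$ by
$Tb_j$ for $j>i$, which is (B). In all cases the blow-up is again small.
\end{proof}

For a toric orbifold with cyclic stabilizers, admissibility means that the two
lattices $\Lambda_1,\Lambda_2$ adjacent to each stacky ray are equal. Indeed,
the curve has fundamental group $N/(\Lambda_1+\Lambda_2)$, and both groups
$N/\Lambda_i$ inject into it if the curve is $[\bP^1/\mu_m]$. The converse is
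clear.

\section{Completeness}
\label{sec.complete}
For a primitive vector $v$ we let $D_v$ be the toric divisor. We choose
monomial coordinates $(x,y)$ in which $v=(0,1)$, and write $s=\ord x$ and
$\nu=\ord y$. A divisor over $\cX$ is \emph{stacky} if it lies in the stacky
locus of a blow-up of $\cX$.

\begin{lemm}
\label{lem.split}
Suppose that all twisted arcs of $\cX$ are centered at the origin of $\A^2$.
Let $v$ be interior to the quadrant, with $D_v$ not stacky. Then $[\cX]$ is the
sum of the classes of the following sets of twisted arcs: those with $s>0$,
those with $s<0$, and, for each of finitely many $c\in\C^\times$, those
centered at the point $x=c$ of $D_v$.
\end{lemm}

\begin{proof}
Only finitely many points of $D_v$ are centers of twisted arcs. Choose
$c_0\in\C^\times$ different from these, and put
$$
y'=y\,\big(x/(x-c_0)^2\big)^k.
$$
On twisted arcs $\ord y'=\nu+k|s|$, which is positive for large $k$. Under
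$(x,y')$ the listed sets are centered at the distinct points $(0,0)$,
$(\infty,0)$, $(c,0)$ of $\bP^1\times\A^1$. Now apply Lemma \ref{lem.points}.
\end{proof}

For a sector $\sigma$, let $[\sigma]\in\Sigma_2$ be the class of $\cT_B$ with
$B=(\sigma\cap N)\smallsetminus\Lambda$. It does lie in $\Sigma_2$, since
$\sigma$ is interior to the quadrant in suitable monomial coordinates.

\begin{prop}
\label{prop.relations}
The assignment $\sigma\mapsto[\sigma]$ defines a homomorphism $\cM_I\to\Sigma_2$.
\end{prop}

\begin{proof}
Relation (A) is a case of Lemma \ref{lem.split}. For (B), orient the
coordinates so that $u'$ has $s<0$. Put $\sigma'=\cone(u,Tu')$ and
$$
y'=y(1+x)^{-r}.
$$
On arcs with $s>0$ the valuation is unchanged, and on arcs with $s<0$ it is
transformed by $T$. For $s=0$, put $e=\ord(1+x)$. Such an arc is twisted if and
only if $r\nmid\ord y'$ and $\ord y'>-re$. So in the coordinates $(x,y')$, the
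twisted arcs are those of $\sigma'$ together with those satisfying
$$
0<\ord(1/y')<re,\qquad r\nmid\ord(1/y').
$$
In the coordinates $(1+x,1/y')$ the latter are the twisted arcs of $A_r$.

Write $\sigma=\{\nu\ge\max(\alpha_1s,\alpha_2s)\}$ with $\alpha_1>\alpha_2$.
Then $\sigma'$ is obtained by replacing $\alpha_2$ with $\alpha_2-r$. Since
$r\ge2$, there is an integer $j$ such that $z=x^jy'$ is positive on
$\sigma'\smallsetminus0$. The substitution $z\mapsto z/(1+z)$ preserves the
twisted arcs of $\sigma'$, and moves the center of the others to the point
$(x,z)=(-1,1)$ of the torus. In a monomial chart where $\sigma'$ is interior to
the quadrant, Lemma \ref{lem.points} gives $[\sigma]=[\sigma']+[A_r]$.
\end{proof}

\begin{prop}
\label{prop.decompose}
If $\cX$ is admissible and strongly rational, then $[\cX]$ is a sum of classes
of sectors.
\end{prop}

\begin{proof}
By Lemma \ref{lem.points} we may assume that all twisted arcs are centered at
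the origin. We use induction on the number $\ell$ of leaves of the dual tree of
an adapted $Y$. A tree with one vertex counts as having two leaves.

For each leaf, add a germ of a curve meeting it transversally at a general
point. The first exceptional curve $E_1$ now meets at least two other curves.
In the direction of each of them lies an added germ whose image in the first
blow-up is smooth and transversal to $E_1$. To find it, note that the exceptional
curve of the point blown up in that direction meets a further curve at a point
not on $E_1$; continue in this way, through points lying on only one earlier
exceptional curve, until an added germ is reached.

By Lemma \ref{lem.sum} and its proof, we may take such germs in any two
directions to be the coordinate axes. The toric exceptional curves then form
the path between two leaves. The other curves form subtrees, which we call
\emph{branches}, attached at points of the open orbits of toric curves. The
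branches contain $\ell-2$ leaves in total.

If $\ell=2$ there are no branches, so $\cT(\cX)=\cT_B$ is the set of twisted
arcs of a toric orbifold with cyclic stabilizers. This has a common blow-up
with $\cX$, so it is admissible. Hence its lattices change only at nonstacky
rays, and Lemma \ref{lem.split} finishes the proof.

Let $\ell\ge3$, and let $D_v$ carry a branch. If $D_v$ is not stacky, apply
Lemma \ref{lem.split}. The summands with $s\ne0$ have lost the branches at $v$.
Each other summand has a single branch as its tree, with at most $\ell-1$
leaves. So induction applies.

Suppose that $D_v$ is stacky, with generic stabilizer of order $r$. Split at
nonstacky rays close to $v$ on both sides. Induction applies to the two outer
summands. For the middle one, make a monomial change so that $v=(1,1)$ and its
cone remains interior to the quadrant. Now $D_v=E_1$ has at least three
directions, and the tree has at most $\ell$ leaves. By admissibility, the
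stabilizer is larger than $\mu_r$ at no more than two points of $D_v$. Choose
new axes, so that the side of $e_1=(1,0)$ corresponds to a point with
stabilizer $\mu_r$. At least one branch remains at $v$.

On the side of $e_1$ and close to $v$, the lattice has index $r$, and $v$
generates the quotient. So for suitable large $j$, the vector $u=e_1+jv$ has the
following properties. There are no branches in $\cone(u,v)$ except at $v$. An
arc with valuation $\alpha u+\gamma v$, where $\alpha>0$ and $\gamma\ge0$, is
twisted if and only if $r\nmid\gamma$.

Split at $u$. The outer summand has lost the branches at $v$. To the inner
summand apply the monomial map that fixes $v$ and sends $u$ to $e_1$. It sends
$(0,1)$ to $(j,j+1)$, so the twisted arcs are still centered at the origin.
In $\cone(e_1,v)$, twistedness now depends only on the contact order with
$D_v$. Hence there is an adapted model with no exceptional curve strictly
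between $e_1$ and $v$. In it $D_v$ is not a leaf, so there are at most $\ell-1$
leaves, and induction applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, except for the structure of $\cH_I$]
Given $x=\sum\sigma_i\in\cM_I^\circ$, move the $\sigma_i$ by elements of
$GL_2(\Z)$ to disjoint cones interior to the quadrant. Give each cone its
lattice, and give the rest of the plane the lattice $N$. The resulting toric
orbifold $\cX_x$ is admissible, simply connected and strongly rational. We have
$I(\cX_x)=I$ and $\beta(\cX_x)=x$, and $[\cX_x]=\sum[\sigma_i]$ by
Lemma \ref{lem.split}. Surjectivity now follows from
Proposition \ref{prop.group}.

Let $\cX$ be admissible and strongly rational, with $I(\cX)=I$. By
Proposition \ref{prop.decompose} and Lemma \ref{lem.arcs}, it is birational to
some $\cX_x$. Invariance of $I$ gives $x\in\cM_I^\circ$, and invariance of
$\beta$ shows that $x$ maps to $\beta(\cX)$. By Proposition \ref{prop.group},
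$\beta(\cX)$ determines $x$. By Proposition \ref{prop.relations}, $x$ determines
$[\cX]$, and hence the birational type.
\end{proof}

\section{Toric orbifold surfaces}
\label{sec.toric}
The orbifolds $\cX_x$ give one implication of Theorem \ref{thm.toric}. For the
other, let $\cX$ be a simply connected admissible toric surface. Nonstacky rays
divide the plane into \emph{regions} $i$, each with a single lattice
$\Lambda_i$ of index $m_i\ge1$. We may subdivide a region further at any
nonstacky ray. Write $\Lambda_i$ as the kernel of a character
$\chi_i\colon N\to\Q/\Z$, and let $M$ be the least common multiple of the $m_i$.

Adjacent lattices share a primitive vector. If a prime $p$ divided every $m_i$,
then all the $\Lambda_i+pN$ would be the same sublattice of index $p$, contrary
to simple connectedness. So for every $p$ some region has $p\nmid m_i$.

We use two moves. The first is a variant of the mutations that generate the
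symplectic birational maps of the plane \cite{Blanc}.

\begin{lemm}
\label{lem.moves}
Let $v=(0,1)$ and $-v$ be interior to regions, and of the same order $r$ modulo
their respective lattices. The birational type does not change if we transform
the half-plane $s>0$, with its lattices, by
\begin{itemize}
\item the shear $(s,\nu)\mapsto(s,\nu+ks)$, where $r\mid k$, or
\item the reflection $(s,\nu)\mapsto(s,-\nu)$, provided that $r=1$.
\end{itemize}
Both maps preserve the lattices of the regions containing $\pm v$.
\end{lemm}

\begin{proof}
We apply Lemma \ref{lem.arcs}. For the shear take $y'=y(x/(1+x))^k$. This has
the required effect for $s\ne0$. For $s=0$ it changes $\nu$ by a multiple of
$k$, and an arc with $s=0$ is twisted exactly when $r\nmid\nu$.

For the reflection take
$$
y'=(1+x^cy)/(y+x^c),
$$
with $c$ so large that the cones $\pm\nu\ge c|s|$ lie in the regions containing
$\pm v$. In each of these cones twistedness depends only on $s$. If
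$|\nu|<c|s|$, then $\ord y'=-\nu$ for $s>0$ and $\ord y'=\nu$ for $s<0$. Arcs in
the two remaining cones keep their value of $s$. The cones are exchanged for
$s>0$ and preserved for $s<0$. No arc with $s=0$ is twisted, before or after.

The last assertion holds because both lattices contain $kv$, respectively $v$.
\end{proof}

The kernel of $\chi_i-\chi_j$ has cyclic quotient, so its primitive vectors have
dense directions. This gives three operations.

\emph{Widening.} Given a region $i$, choose $v$ in its interior with $-v$
interior to some region $j$ and $\chi_i(v)=\chi_j(v)$. Shear both half-planes
toward $-v$, by large multiples of $M$. No lattice changes, and afterwards the
negative of every other region lies in the region $i$.

\emph{Reflecting.} Suppose that $i\ne j$ and that $\Lambda_i\cap\Lambda_j$
contains a primitive vector. Then $N/(\Lambda_i\cap\Lambda_j)$ is cyclic. After
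widening, there is a primitive $v\in\Lambda_i\cap\Lambda_j$ interior to $i$ with
$-v$ interior to $j$. So we can reverse either arc of the circle of directions
between $i$ and $j$.

\emph{Shearing at $p$.} Suppose that $i\ne j$ and $p\nmid m_im_j$. After
widening, there is $v$ interior to $i$ with $-v$ interior to $j$, with
$\chi_i(v)=\chi_j(v)$, and with any prescribed nonzero residue modulo $p$. Take
for $k$ the part of $M$ prime to $p$. The lattices on one arc between $i$ and $j$
undergo a nontrivial transvection along $v$ modulo $p$, and do not change at
other primes.

\begin{lemm}
\label{lem.coprime}
By these operations we can obtain distinct regions $a$, $b$ with
$\Lambda_a+\Lambda_b=N$.
\end{lemm}

\begin{proof}
Choose a configuration and a pair $a\ne b$ that minimize the index of
$\Lambda_a+\Lambda_b$. Suppose that a prime $p$ divides it, so that $\Lambda_a$
and $\Lambda_b$ reduce to the same line $L\subset N/pN$. Call a region
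\emph{free} if its index is prime to $p$, and let $c$ be a free region. Going
around the circle from $c$, say that $a$ comes before $b$.

Reflect the arc from $c$ to the next region $j$. This leaves the first part of
$c$ in place. It replaces $j$ by two regions $j'$, $j''$ with lattice
$\Lambda_j$, and a free region lies between them. Let $l$ be the region after
$j''$. Then $\Lambda_j\cap\Lambda_l$ contains a primitive vector, so we can
reflect the arc from $j'$ to $l$. Now $l$ is replaced by two regions with
lattice $\Lambda_l$ and a free region between them.

We continue until $a$ has been replaced in this way. The cyclic order is then
$$
c,\dots,a',\dots,d,\dots,a'',\dots,b,
$$
with $c$ and $d$ free, $\Lambda_{a'}=\Lambda_a$, and $\Lambda_b$ unchanged.
Shear at $p$ on the arc from $c$ to $d$, along a vector that is not in $L$
modulo $p$. The index of $\Lambda_{a'}+\Lambda_b$ becomes prime to $p$ and is
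unchanged at other primes. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.toric}]
Take $a$, $b$ as in Lemma \ref{lem.coprime}, widen $a$, and put $m=m_a$. Since
$\Lambda_a+\Lambda_b=N$, there is a primitive $u\in\Lambda_b$, interior to $b$,
that generates $N/\Lambda_a$. Then $v=-u$ is interior to $a$. Choose coordinates
with $v=(0,1)$ and $\Lambda_a=\Z\times m\Z$. For large $j$, the cone spanned by
$u_\pm=(\pm1,mj)$ lies in $a$. The vectors $v,u_+,u,u_-$ give the fan of the
Hirzebruch surface $\F_{2mj}$, with negative section $D_v$.

The rays $u$ and $u_\pm$ are not stacky. So on $\F_{2mj}$ the twisted arcs are
of two kinds: all arcs whose contact order with $D_v$ is not divisible by $m$,
and some arcs centered at the two fixed points on $D_u$. The connected group
$\mathrm{Aut}(\F_{2mj})$ preserves the first set, and is transitive on the
complement of $D_v$. A general element moves both points into the torus. In a
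monomial chart where $\cone(u_+,u_-)$ is interior to the quadrant, all twisted
arcs are now centered at three points. By Lemma \ref{lem.points}, $\cX$ is
strongly rational.
\end{proof}

\section{Modular curves}
\label{sec.modular}
We first complete the proof of Theorem \ref{thm.main}. Let $H_m$ be the group
generated by the sectors of level $m$, subject to (A) only.

\begin{prop}
\label{prop.rank}
The group $\cH_I$ is finitely generated, of rank $\sum_{m\in I}(g(m)+1)$.
\end{prop}

\begin{proof}
Take $N=\Z^2$ and $\Lambda=\Z\times m\Z$. The automorphism group of this pair is
generated by $\Gamma_0(m)$ and $\rho=\mathrm{diag}(1,-1)$. Let
$\widetilde\Gamma$ be the preimage of $\Gamma_0(m)$ in the universal cover of
$SL_2(\R)$. It acts on the universal cover of the circle of directions. For each
cusp $c$, the stabilizer of a lift of $c$ is generated by a positive parabolic
element $\pi_c$. The lifts of the vectors of order $1$ form a single orbit, say
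that of a point $o$ fixed by $\rho$, over the cusp $c_0$.

A homomorphism from $H_m$ to an abelian group is an invariant additive function
$\mu$ on intervals with endpoints in this orbit. Putting
$\varphi(\gamma)=\mu(o,\gamma o)$ identifies these with the homomorphisms
$\varphi$ on $\widetilde\Gamma$ such that $\varphi(\pi_{c_0})=0$ and
$\varphi(\rho\gamma\rho^{-1})=-\varphi(\gamma)$. Thus
$$
H_m=H_1(\widetilde\Gamma,\Z)/\langle\pi_{c_0},\ x+\rho x\rangle,
$$
which is finitely generated.

The group $\Gamma_0(m)/\{\pm1\}$ is virtually free. So
$H_1(\widetilde\Gamma,\Q)$ is an extension of $H_1(Y_0(m),\Q)$ by a line, spanned
by the central subgroup $\Z$. The images of the $\pi_c$ in $H_1(Y_0(m),\Q)$
satisfy only the relation that their sum is zero. The sum of the $\pi_c$
themselves is nonzero, because the abelianization map of the braid group
$\widetilde{SL}_2(\Z)$ has the same nonzero sign on all of them. Hence the
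$\pi_c$ are independent, with quotient $H_1(X_0(m),\Q)$.

On this quotient $\rho$ is complex conjugation, whose eigenspaces have dimension
$g(m)$. Also $\rho\pi_c=-\pi_{\bar c}$. Therefore, in $H_m\otimes\Q$, the classes
of the cusps $c\ne c_0$, taken up to conjugation, are independent, with quotient
of dimension $g(m)$.

Relation (B) equates $A_r$ with the class of $\cone(Tu',u')$. This class is a
nonzero multiple of $\pi_c$, where $c$ is the cusp of $v$, and it depends only
on $c$. There is a single cusp with $r=m$. For it the relation already holds in
$H_m$, since we can choose $u'$ so that $\cone(Tu',u')\cong A_m$. For each
conjugacy class of cusps with $1<r<m$, the relation expresses $\pi_c$ rationally
through a lower level. So each level contributes $g(m)+1$ to the rank.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.prime}]
Write $[a]\in\cH_{\{p\}}$ for the class of $\frac1p(1,a)$. Let $h$ be the class
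of the half-plane $s\ge0$ with $\Lambda=p\Z\times\Z$. Blowing up a point, and
cutting the half-plane at $(p,a)$, we find
\begin{equation}
\label{eqn.prime}
[a]=[a^{-1}],\qquad [a]=[a-1]+[a^{-1}-1]\ \ (a\ne1),\qquad [a]+[-a]=h.
\end{equation}
The blow-up of $\frac1p(1,1)$ is a stacky curve, with self-intersection $-p$ on
the coarse space. By (B), a stacky curve with self-intersection $pk$ has class
$h+k[-1]$. So the $[a]$ generate $\cH_{\{p\}}$, and the classes of curves
generate the subgroup $C=\langle h,[-1]\rangle=\langle[1],[-1]\rangle$.

By \cite[\S5]{KT}, the group $\cK_p$ has generators $[a]$ for $a\ne0,\pm1$, and
relations
$$
[a]=[a^{-1}],\quad 2[2]=0,\quad [2]=-[-2],\quad
[a]=[a-1]+[a^{-1}-1]\ \ (a\ne2,2^{-1}).
$$
All of these follow from \eqref{eqn.prime} modulo $C$. In the other direction,
$\kappa$ is a birational invariant that is additive over the components of the
stacky locus. By Theorem \ref{thm.main} it defines a homomorphism on
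$\cH_{\{p\}}$, which kills $C$. Hence $\cH_{\{p\}}/C\cong\cK_p$.

To see that $C$ is cyclic, let $a'=-1-a^{-1}$, a permutation of order $3$ of
$\F_p\smallsetminus\{0,-1\}$. From \eqref{eqn.prime} we get $[a]+[a']+[a'']=h$.
The sum $S$ of all $[a]$ with $a\ne0,-1$ therefore satisfies
$$
3S=(p-2)h,\qquad S+[-1]=\tfrac{p-1}2h.
$$
It follows that $3[-1]=\frac{p+1}2h$. If $3\mid p+1$, the permutation has no
fixed point. Then $S=\frac{p-2}3h$ and $[-1]=\frac{p+1}6h$. In both cases the two
generators of $C$ satisfy a relation with coprime coefficients.

Blowing up a point with stabilizer of order $m$ changes $c_1^2$ by $-1/m$ and
$c_2$ by $1/m$, so $\Td$ is a birational invariant. By the Riemann--Roch formula
of Kawasaki \cite{Kawasaki}, $1-\Td$ is additive over the components of the
stacky locus. So it too defines a homomorphism on $\cH_{\{p\}}$. Evaluating on
the root stack of $\bP^1\times\bP^1$ along a fiber, we find that it sends $h$ to
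$(p-1)/2p\ne0$. Thus $C\cong\Z$, and $1-\Td$ is injective on $C$. This proves
the exact sequence and the first assertion.

Root stacks have $\kappa=0$. Conversely, if $\kappa(\cX)=0$, the relation above
lets us write $\beta(\cX)=jh+k'[-1]$ with $j\ge1$. Take a Hirzebruch surface with
a toric section of self-intersection $p(k'+j-1)$. Over each of $j-1$ general
points, blow up to create a smooth rational curve of self-intersection $-p$. The
$p$th root stack along these $j$ disjoint curves is strongly rational, by
Theorem \ref{thm.toric} and Lemma \ref{lem.points}. Its class is $\beta(\cX)$,
so it is birational to $\cX$.
\end{proof}

\begin{exam}
For $p=5$, the relations \eqref{eqn.prime} give $[1]=0$, $[3]=[2]$ and
$[4]=2[2]$. So $\cH_{\{5\}}=\Z\cdot[2]$, and $\kappa$ is reduction modulo $2$. If
a simply connected toric orbifold has as stacky locus any positive number of
points $\frac15(1,1)$, it is birational to the weighted projective stack
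$\bP(1,1,5)$.

Strong rationality cannot be omitted from Theorem \ref{thm.main}. The quotient
$[\bP^2/\mu_p]$ has the same $I$ and $\beta$ as some $\cX_x$, but it is not
simply connected.
\end{exam}

\section{Higher dimensions}
\label{sec.higher}
Fix $p$ and $n\ge2$. We prove Theorem \ref{thm.higher}, starting with the
construction of birational maps.

Let $g\in\F_p^n$, with $(g_1,g_2)\ne0$ and $g_3,\dots,g_n\ne0$. Put
$\Lambda=\Z^n$ and $N=\Lambda+\Z g/p$. Call a primitive $v\in\Z^2$ \emph{good}
if it is not proportional to $(g_1,g_2)$ modulo $p$. A \emph{piece} is a set
$\cT_B$ with
$$
B=(N\smallsetminus\Lambda)\cap(\sigma\times\R_{\ge0}^{n-2}),
$$
where $\sigma\subset\R^2$ is a strongly convex cone spanned by two independent
good vectors. The twisted arcs of the point $\frac1p(g_1,\dots,g_n)$ form the
piece in which $\sigma$ is the quadrant.

\begin{lemm}
\label{lem.pieces}
Pieces define elements of $\Sigma_n$. Cutting $\sigma$ at a good vector writes a
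piece as the sum of two pieces. The nonempty sums of pieces form a group.
\end{lemm}

\begin{proof}
For good $v$, the form $s=\pm p\det(v,\cdot)$ is primitive on $N$. We have
$\Lambda=\{p\mid s\}$, and $v,e_3,\dots,e_n$ is a basis of $N\cap\ker s$. Take
monomial coordinates $x,y_2,\dots,y_n$ with $\ord x=s$ and with the
$\nu_j=\ord y_j$ dual to this basis. A piece with boundary vector $v$ is given by
$$
s>0,\qquad p\nmid s,\qquad \nu_j>\alpha_js\quad(2\le j\le n),
$$
for some $\alpha_j\in\Q$. Multiplying the $y_j$ by a power of $x$, we make all
$\alpha_j$ positive. The set is then determined.

If $v$ is interior to $\sigma$, no arc of the piece has $s=0$. The two halves
have the above form, with $\pm s$ in place of $s$. Multiply each $y_j$ by
$(x/(1+x)^2)^k$, for large $k$. The halves become determined sets at $x=0$ and
$x=\infty$, which proves the second assertion.

Write $P\succ P'$ if $P$ is the sum of $P'$ and a nonempty sum of pieces. This
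holds when $P$ and $P'$ have the same $g_3,\dots,g_n$. Indeed, $SL_2(\Z)$ is
transitive on the nonzero vectors of $\F_p^2$, so we may assume that they have
the same $g$. As in Proposition \ref{prop.group}, transvections congruent to the
identity modulo $p$ then move the cone of $P'$ into the interior of the cone of
$P$. Thus every piece is related in both directions to an isolated point. The
weights of an isolated point can be permuted, so we can change them two at a
time. Hence $P\succ P'$ for all pieces, and $x=y+z$ is always solvable in
nonempty sums of pieces.
\end{proof}

Given $\mathbf s$, choose for each of its members a toric orbifold with that
type as its only stacky point. The coordinates in the proof define a birational
map to $\bP^n$, regular at this point. Compose these maps with general
translations, and take the closure of the joint graph in the product of $\bP^n$
and the coarse spaces. Near each of the chosen points this is isomorphic to the
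corresponding coarse space. Keep the stack structure at these points and resolve
all other singularities. The result is $\bP^n(\mathbf s)$. Its class in
$\Sigma_n$ is the sum of the pieces of $\mathbf s$, so its birational type does
not depend on the choices.

\begin{proof}[Proof of Theorem \ref{thm.higher}(2), assuming (1)]
Eliminating $t$, we see that $\cR_n$ is generated by the monomials
$u_{a_1}\cdots u_{a_n}$, up to scaling of the indices. The relations are the
monomial multiples of the quadratic relations in \eqref{eqn.R} and of
$u_a+u_{-a}=u_b+u_{-b}$. We check these in the group of Lemma \ref{lem.pieces}.

For $g_1\ne g_2$ the vector $(1,1)$ is good, and cutting the quadrant there gives
the quadratic relation. For the linear relation, fix $g_2,\dots,g_n\ne0$ and
consider the upper half-plane. A good vector $(j,1)$ cuts it into two isolated
points, with weights $(\pm a,g_2,\dots,g_n)$, where $a=g_1-jg_2$. Every $a\ne0$
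occurs, and two such cuts have a common refinement.

We obtain a homomorphism $\cR_n\to\Sigma_n$ onto a subgroup of that group,
sending $\beta(\bP^n(\mathbf s))$ to $[\bP^n(\mathbf s)]$. Now apply
Lemma \ref{lem.arcs}.
\end{proof}

For (1), let
$$
P=\Z[t,u_a]/(u_a+u_{-a}-t),
$$
a polynomial ring in which $t\ne0$. Write $R=P/J$. For a line bundle $L$ of
weight $a\ne0$, put
$$
x(L)=\frac{1-L^{-1}}t,\qquad
U_a(L)=\frac{u_a}{1-u_{-a}x(L)}=\frac{tu_a}{u_a+u_{-a}L^{-1}}.
$$
Let $Y$ be a complex manifold with an action of $\mu_p$ and projective fixed
locus. We define
$$
\beta(Y)=\sum_Zt^{\dim Z}\chi\Big(Z,\prod_iU_{a_i}(L_i)\Big),
$$
where $Z$ runs over the fixed components, and the $L_i$ are the $K$-theoretic
Chern roots of the normal bundle, with weights $a_i$. The product is a power
series over $P$ in the elementary symmetric functions of the $x(L_i)$ of each
weight. The $k$th such function is $t^{-k}$ times a class supported in
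codimension at least $k$. Hence $\beta(Y)$ lies in $P$, in degree $\dim Y$.

\begin{lemm}
\label{lem.bundle}
For an equivariant vector bundle $E$ of rank $r$ on $Y$, we have
$\beta(\bP(E))=t^{r-1}\beta(Y)$ in $R$.
\end{lemm}

\begin{proof}
Over a fixed component $Z$, let $E$ have Chern roots $L_i$ with weights $a_i$,
and put $x_i=x(L_i)$. Let $\ell_{ij}=L_iL_j^{-1}$, and set
$$
e_{ij}=\begin{cases}U_{a_j-a_i}(L_jL_i^{-1}),&a_i\ne a_j,\\
t/(1-\ell_{ij})=(1-tx_i)/(x_j-x_i),&a_i=a_j.\end{cases}
$$
The fixed components over $Z$ are the projectivizations of the eigenbundles of
$E$. By the push-forward formula for projective bundles, their total
contribution is obtained from that of $Z$ by inserting the factor
$$
\Phi=\sum_i\prod_{j\ne i}e_{ij}\in P[[x_1,\dots,x_r]].
$$
It suffices to show that $\Phi=t^{r-1}$ in $R[[x_1,\dots,x_r]]$. We may invert
the $x_i-x_j$, which are not zero divisors there.

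Put $a=a_j-a_i$. If $a=0$, read $(u_a,u_{-a})$ as $(1,-1)$. In all cases
$$
e_{ij}=u_a/D_{ij},\qquad e_{ji}=u_{-a}\ell_{ij}/D_{ij},\qquad
D_{ij}=(u_a+u_{-a}\ell_{ij})/t,
$$
and $D_{ij}$ is a unit after the localization. So $e_{ij}+e_{ji}=t$. Now take
three indices, with successive weight differences $a+b+c=0$. Since
$\ell_{ij}\ell_{jk}\ell_{ki}=1$, we have, over $P$,
\begin{align*}
-t(e_{ij}e_{ik}-e_{ij}e_{jk}-e_{ik}e_{kj})
&=e_{ij}e_{jk}e_{ki}+e_{ji}e_{kj}e_{ik}\\
&=\frac{u_au_bu_c+u_{-a}u_{-b}u_{-c}}{D_{ij}D_{jk}D_{ki}}.
\end{align*}
The last numerator vanishes if one of $a,b,c$ is zero. Otherwise it is $-t$
times a quadratic relation from \eqref{eqn.R}. Cancelling $t$ in the domain
$P$ and reducing modulo $J$, we get
$$
e_{ij}e_{ik}=e_{ij}e_{jk}+e_{ik}e_{kj}.
$$
By induction on $r$ this gives
$$
\prod_{j>1}e_{1j}=\sum_{i>1}e_{1i}\prod_{j\ne1,i}e_{ij}.
$$
So $\Phi=\sum_{i>1}(e_{1i}+e_{i1})\prod_{j\ne1,i}e_{ij}$, which is $t$ times the
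corresponding sum for $r-1$ indices. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.higher}(1)]
Let $W\subset Y$ be an invariant closed submanifold with normal bundle $E$. We
claim that
\begin{equation}
\label{eqn.cone}
\beta(Y)=\beta(B\ell_WY)+\beta(\bP(E\oplus1))-t\beta(\bP(E)).
\end{equation}
Consider the deformation $B\ell_{W\times0}(Y\times\A^1)$. Each fixed component
of $Y$ spreads out to a fixed component that is flat over $\A^1$. Its special
fiber is the union of its intersections with $B\ell_WY$ and $\bP(E\oplus1)$,
which meet in $\bP(E)$. Its normal bundle restricts to the normal bundles of
these three fixed loci. Constancy of the Euler characteristic gives
\eqref{eqn.cone} for these components.

The remaining fixed components are the $\bP(E_a)$, for the eigenbundles $E_a$ of
weight $a\ne0$ over fixed components of $W$. Their normal bundles in $B\ell_WY$
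and in $\bP(E\oplus1)$ are obtained from the one in $\bP(E)$ by adding $L$ and
$L^{-1}$ respectively, where $L=\cO(-1)$. Their contributions cancel, since
$U_a(L)+U_{-a}(L^{-1})=t$. This proves \eqref{eqn.cone}. By
Lemma \ref{lem.bundle}, $\beta(Y)=\beta(B\ell_WY)$ in $R$.

Let $\cZ\to\cX$ be a representable birational projective morphism of orbifolds.
Over an analytic neighborhood of the stacky points of $\cX$ we have
$\cZ=[Y/\mu_p]$, where $Y$ has projective fixed locus. The image of $\beta(Y)$
in $\cR_n$ depends only on $\cZ$. Indeed, another presentation of a component of
the stacky locus as $Z\times B\mu_p$ scales the weights and tensors the
eigenbundles by torsion line bundles, and the latter does not affect Euler
characteristics. By functorial weak factorization \cite{AT}, applied as in
\cite[\S4]{KT}, we pass from $\cZ$ to $\cX$ by smooth blow-ups and blow-downs of
orbifolds projective over $\cX$. So this image equals $\beta(\cX)$, which
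proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.higher}(3)]
For $a+b\ne0$ we have $u_au_{a+b}=u_au_b+u_{a+b}u_{-b}$. So if $u_a$ and $u_b$
are nonzero at a point of $\Proj R$, then so is $u_{a+b}$. Hence no $u_a$
vanishes anywhere, and $\Proj R=\Spec A$ with $A=R/(u_1-1)$.

In $A$, the elements $x_a=1/u_a$ satisfy $x_{a+b}=x_a+x_b-tx_ax_b$, where
$x_0=0$. With $z=1-t$ this gives
$$
x_a=1+z+\dots+z^{a-1},\qquad 1+z+\dots+z^{p-1}=0.
$$
The $x_a$ are cyclotomic units, so $A$ is a quotient of $\Z[\zeta]$, where
$\zeta$ is a primitive $p$th root of unity. The assignment
$u_a\mapsto(1-\zeta)/(1-\zeta^a)$, $t\mapsto1-\zeta$ shows that $A=\Z[\zeta]$. By
Serre's theorem, for large $n$ the assignment $u_a\mapsto1/(1-\zeta^a)$,
$t\mapsto1$ gives an $\F_p^\times$-equivariant isomorphism
$$
R_n\cong(1-\zeta)^{-n}\Z[\zeta].
$$
The kernel of the trace on the coinvariants of this module is killed by $p-1$.
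It is also killed by a power of $p$, because $\Z[\zeta,1/p]$ has a normal basis.
So the trace embeds $\cR_n$ in $\Q$, and $\cR_n\cong\Z$. Finally, Kawasaki's
formula \cite{Kawasaki} for $\cX=\bP^n(\mathbf s)$ reads
$$
1=\chi(\cX,\cO_{\cX})=\Td(\cX)+\tfrac1p\mathrm{Tr}\,\beta(\cX).
$$
Thus the Todd genus determines $\beta$, and (3) follows from (1) and (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
D.~Abramovich and M.~Temkin.
\newblock Functorial factorization of birational maps for qe schemes in characteristic 0.
\newblock {\em Algebra Number Theory}, 13(2):379--424, 2019.

\bibitem{AV}
D.~Abramovich and A.~Vistoli.
\newblock Compactifying the space of stable maps.
\newblock {\em J. Amer. Math. Soc.}, 15(1):27--75, 2002.

\bibitem{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg.
\newblock Flexible varieties and automorphism groups.
\newblock {\em Duke Math. J.}, 162(4):767--823, 2013.

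\bibitem{Blanc}
J.~Blanc.
\newblock Symplectic birational transformations of the plane.
\newblock {\em Osaka J. Math.}, 50(2):573--590, 2013.

\bibitem{Cuntz}
J.~Cuntz.
\newblock $K$-theory for certain $C^*$-algebras.
\newblock {\em Ann. of Math. (2)}, 113(1):181--197, 1981.

\bibitem{FM}
J.~Feusi and S.~Molcho.
\newblock Birational classification of orbifold compactified Jacobians, 2026.
\newblock {\tt arXiv:2605.03835}.

\bibitem{Kawasaki}
T.~Kawasaki.
\newblock The Riemann-Roch theorem for complex $V$-manifolds.
\newblock {\em Osaka J. Math.}, 16(1):151--159, 1979.

\bibitem{KPT}
M.~Kontsevich, V.~Pestun, and Yu.~Tschinkel.
\newblock Equivariant birational geometry and modular symbols, 2019.
\newblock {\tt arXiv:1902.09894}.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel.
\newblock Birational types of algebraic orbifolds, 2019.
\newblock {\tt arXiv:1910.07922}.

\bibitem{KTstacks}
A.~Kresch and Yu.~Tschinkel.
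\newblock Birational geometry of Deligne-Mumford stacks, 2023.
\newblock {\tt arXiv:2312.14061}.

\bibitem{Lev}
D.~Levchenko.
\newblock {\em Quadric surface bundles, Serre duality for tame Deligne-Mumford stacks, and toric orbifold surfaces}.
\newblock Dissertation, Universit\"at Z\"urich, 2022.

\bibitem{Manin}
Yu.~I. Manin.
\newblock Parabolic points and zeta functions of modular curves.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 36:19--66, 1972.

\bibitem{Schmitt}
J.~Schmitt.
\newblock Birational classification of toric orbifolds, 2023.
\newblock {\tt arXiv:2308.10528}.

\end{thebibliography}

\end{document}
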